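\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Quarkonium spectral functions in hot gluonic matter: Bounds from QCD sum rules with twist-two operators of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
QCD sum rules for quarkonia at finite temperature have so far been truncated at dimension four or six and inverted with a prior or an ansatz. For pure gluonic matter and one-loop Wilson coefficients, we sum all operators with two field strengths, of any dimension, in the pseudoscalar, scalar, vector and axial-vector channels. We prove that the twist-two operators act through a positive kernel whose total weight is fixed by the enthalpy density. This bounds their sum from both sides without any knowledge of the higher condensates. Together with $e^+e^-$ data and spectral positivity, the bound forces the vector charmonium spectral function to retain a peak at all temperatures below $400$ MeV $\simeq1.5\,T_c$. Maximum entropy analyses of the sum rules had indicated dissolution at about $1.1\,T_c$. At that temperature we find that a weighted average over the $J/\psi$ region still exceeds the average at higher energies by at least 37\% of the free continuum. If the omitted terms are as large as the bound on the retained ones, the limit moves to about $1.3\,T_c$. The peak need not be narrow.
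\end{abstract}

\begin{keyword}
Quarkonium \sep QCD sum rules \sep QCD at finite temperature \sep Positivity bounds
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{Intro}

Quarkonium suppression was proposed as a signal of deconfinement forty years ago \cite{Matsui}. Its interpretation depends on the temperature up to which the quarkonium spectral functions keep a peak, and this has proved hard to determine from QCD. Quenched lattice calculations using the maximum entropy method (MEM) first indicated that the $J/\psi$ survives up to about $1.6\,T_c$ \cite{Asakawa}, and later that it has dissolved by $1.46\,T_c$ \cite{Ding}. A recent calculation with dynamical quarks and parametrized line shapes finds broadened charmonium peaks up to about 300 MeV \cite{Larsen}. For a review, see \cite{Review}.

QCD sum rules offer an independent route, because the thermal gluon condensates of dimension four follow from the equation of state \cite{Morita}. Gubler, Suzuki, Morita and Oka inverted these sum rules with MEM \cite{Gubler,Suzuki,Source}. They concluded that charmonia dissolve into the continuum at or slightly above $T_c$, the $J/\psi$ at about $1.1\,T_c$, while bottomonia last until $2\,T_c$ or beyond. They also pointed out that they had to assume a fast convergence of the operator product expansion (OPE). The resolution of the method has since been improved with complex Borel masses \cite{Araki}, and the OPE has been completed through dimension six \cite{KML,KL}. Even with these terms, the conventional $J/\psi$ sum rule is stable only up to $1.05\,T_c$ \cite{KL}. Each further dimension brings in condensates that are not known.

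In this article we show that all operators with two field strengths can be controlled without knowing their individual expectation values. Several ingredients come from earlier work. Twist-two operators of all spins were summed for a Coulombic bound state by Bhanot and Peskin \cite{Peskin}, and their coefficients for a vector current are encoded in photon--gluon fusion \cite{Witten}. For an ideal gluon gas, the corresponding spectral function was calculated by Burnier, Laine and Veps\"al\"ainen \cite{BLV}. Parton distributions of a thermal medium were discussed in \cite{Ce}. The use of spectral positivity in place of a prior has been developed for lattice data in \cite{Lawrence,Abbott}. Two results are new to our knowledge. The first is the positive representation (\ref{eq:main}), which holds for any gluon distribution and any quark mass. The second is the bound (\ref{eq:peak}) on the $J/\psi$ peak that follows from it.

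The article is organized as follows. In Section~\ref{Form} we state our approximations, sum the OPE and prove the positivity of the sum. Section~\ref{Res} contains the consequences for charmonium and then for bottomonium. In Section~\ref{Concl} we summarize and discuss what remains open.

\section{Formalism}
\label{Form}

\subsection{Sum rules and operators}

We consider the thermal correlator
\begin{equation}
\Pi^{\mathrm J}(q)=i\int d^4x\,e^{iqx}\langle T[j^{\mathrm J}(x)j^{\mathrm J\dagger}(0)]\rangle_T
\end{equation}
at $q=(\omega,\mathbf 0)$ and write $z=q^2$. For $\mathrm J=\mathrm{P,S,V,A}$ the current is $\bar\psi i\gamma_5\psi$, $\bar\psi\psi$, $\bar\psi\gamma_\mu\psi$ and $(q_\mu q_\nu/q^2-g_{\mu\nu})\bar\psi\gamma^\nu\gamma_5\psi$, where $\psi$ is a quark of mass $m$. In the last two channels the current indices are contracted with $-g^{\mu\nu}$. We define $\tilde\Pi^{\mathrm J}=\Pi^{\mathrm J}/(\kappa_{\mathrm J}z)$ with $\kappa_{\mathrm{P,S}}=1$ and $\kappa_{\mathrm{V,A}}=3$. The spectral function $\rho^{\mathrm J}(t)=\mathrm{Im}\,\tilde\Pi^{\mathrm J}(t)/\pi$ of the retarded correlator is non-negative for $t>0$.

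The Borel sum rule and its derivatives with respect to the Borel mass $M$ give the integrals
\begin{equation}
\mathcal M^{\mathrm J}[f]=\int_0^\infty dt\,f(t)\,\rho^{\mathrm J}(t),
\end{equation}
where $f$ is a polynomial times $e^{-t/M^2}$. On the OPE side this amounts to the replacement $1/(t-z)\to f(t)$. We always take $f(0)=0$, which removes poles at $z=0$ such as the scattering term. The symbol $\delta$ will denote a thermal value minus the vacuum value. The identity operator drops out of this difference to all orders in $\alpha_s$.

For the thermal difference we make three approximations:
\begin{enumerate}
\item[(i)] the medium is that of pure SU(3) gauge theory;
\item[(ii)] the Wilson coefficients of the gluon operators are taken at one loop;
\item[(iii)] operators with three or more field strengths are omitted.
\end{enumerate}
Approximations (i) and (ii) are those of \cite{Source}. The truncation in dimension is replaced by (iii).

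Let us list the operators that remain. Modulo terms with three field strengths, covariant derivatives commute and the field obeys the free Maxwell equations. Total derivatives have no expectation value, so all $n$ derivatives may be placed on one field. The $n$th derivative of the self-dual field $G_{\alpha\beta}$ is then symmetric in its undotted and in its dotted spinor indices, and belongs to the Lorentz representation $(1+\frac n2,\frac n2)$. Only representations $(\frac j2,\frac j2)$ contain a rotational scalar.

The product with the anti-self-dual field contains one such representation, with $j=n+2$. This is a twist-two operator, and it is parity even only for even $j$. The product with the self-dual field also contains one, namely $G^{\alpha\beta}D\cdots DG_{\alpha\beta}$. For $n\geq1$ the index symmetry allows us to move $\alpha$ onto a derivative, and the operator vanishes after a partial integration by the field equation. The conjugate products behave in the same way.

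We are thus left with $G_0=\langle\frac{\alpha_s}{\pi}G^a_{\mu\nu}G^{a\mu\nu}\rangle$ and the symmetric traceless parts of
\begin{equation}
O^{\mu_1\dots\mu_j}=-G^{a\mu_1}{}_{\nu}\,\bigl(iD^{\mu_2}\cdots iD^{\mu_{j-1}}G^{\mu_j\nu}\bigr)^a,\qquad j=2,4,6,\dots
\end{equation}
Let $O_j$ be the contraction of all indices with the light-like vector $(1,0,0,1)$. Its expectation value is the moment $\int_0^\infty dp^+(p^+)^{j-1}g(p^+)$ of the light-cone gluon distribution $g$ of the medium \cite{CS,Ce}. At the order considered, $g$ is a number density and hence non-negative. With $k=p^+/2$ and $d\mu=p^+g\,dp^+$ we have
\begin{equation}
\langle O_j\rangle_T=\int_0^\infty d\mu(k)\,(2k)^{j-2},\qquad d\mu\geq0,\qquad \int_0^\infty d\mu=\epsilon+p .
\label{eq:mu}
\end{equation}
The last relation is the momentum sum rule, $\epsilon$ and $p$ being the energy density and pressure. For the scalar operator we use $\delta G_0=-\frac{8}{11}(\epsilon-3p)$ \cite{Morita}. We do not assume that the medium is weakly coupled or that it consists of quasiparticles.

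\subsection{Summation of the twist-two operators}

The Wilson coefficients do not depend on the state, so they can be read off from forward scattering on one on-shell gluon of momentum $p_g$. The imaginary part of this amplitude is given by the process $j(q)+g(p_g)\to\psi(p_1)+\bar\psi(p_2)$. We set $s=(p_1+p_2)^2$, $y_i=2p_g\cdot p_i$ and $D=y_1+y_2=s-z$. The squared tree amplitudes are the crossed forms of the known three-body decay amplitudes \cite{Braaten,Drees,Catani}. Summed over spins and colors, they are
\begin{equation}
16\pi\alpha_s\left[B_{\mathrm J}(z)\left(\frac{4s}{y_1y_2}-\frac{4m^2D^2}{y_1^2y_2^2}\right)+X_{\mathrm J}\right],
\label{eq:amp}
\end{equation}
with $B_{\mathrm J}$ given in Table~\ref{tab:ch} and
\[
X_{\mathrm P}=X_{\mathrm S}=\frac{4D^2}{y_1y_2},\qquad
X_{\mathrm V}=8\left(\frac{y_1}{y_2}+\frac{y_2}{y_1}\right),\qquad
X_{\mathrm A}=X_{\mathrm V}+\frac{4m^2}{z}X_{\mathrm P}.
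\]

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
$\mathrm J$ & P & S & V & A\\
\hline
$B_{\mathrm J}(z)$ & $2z$ & $2(z-4m^2)$ & $4(z+2m^2)$ & $4(z-4m^2)$\\
$h_{\mathrm J}(s)$ & $8L$ & $8L$ & $16(L-v)$ & $16(L-v)$\\
$\gamma_{\mathrm J}$ & $1/16$ & $11/240$ & $11/360$ & $1/72$\\
\hline
\end{tabular}
\caption{The functions in Eq.~(\ref{eq:N}) and the constants in Eq.~(\ref{eq:main}).}
\label{tab:ch}
\end{table}

Let $v=\sqrt{1-4m^2/s}$ and $L=\ln\frac{1+v}{1-v}$. In the rest frame of the pair, $y_{1,2}=\frac D2(1\mp v\cos\vartheta)$. The angular averages of $(1-v^2\cos^2\vartheta)^{-1}$ and of its square are $L/2v$ and $L/4v+1/[2(1-v^2)]$. Multiplying the average of Eq.~(\ref{eq:amp}) by $v/16\pi$, we find $\mathrm{Im}\,\mathcal T=\alpha_sN_{\mathrm J}$ for the forward amplitude summed over the 16 gluon states, where
\begin{equation}
N_{\mathrm J}(s,z)=\frac{\phi(s)B_{\mathrm J}(z)}{D^2}+h_{\mathrm J}(s)+\delta_{\mathrm{JA}}\frac{32m^2L}{z},\qquad
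\phi(s)=4s\left[(1+v^2)L-2v\right].
\label{eq:N}
\end{equation}

At fixed $z<0$, the one-loop amplitude $\mathcal T$ is even in $w=2q\cdot p_g$ and grows at most logarithmically. It vanishes at $w=0$, because $G^2$ has no forward matrix element on an on-shell gluon. Its dispersion relation is therefore
\begin{equation}
\mathcal T=\frac{2\alpha_s}{\pi}\,w^2\int ds\,\frac{N_{\mathrm J}}{D(D^2-w^2)} .
\end{equation}
Here and below, integrals over $s$ run from $4m^2$ to infinity. The matrix element of $O^{\mu_1\dots\mu_j}$ on each gluon state is $2p_g^{\mu_1}\cdots p_g^{\mu_j}$. Expanding in $w$, we obtain the coefficient of $q_{\mu_1}\cdots q_{\mu_j}O^{\mu_1\dots\mu_j}$ in $\Pi^{\mathrm J}$ for every even spin:
\begin{equation}
C^{\mathrm J}_j(z)=\frac{\alpha_s}{\pi}\,2^{j-4}\int ds\,\frac{N_{\mathrm J}(s,z)}{(s-z)^{j+1}} .
\label{eq:Cj}
\end{equation}

The case $j=4$ can be compared with the independent calculation of Kim and Lee \cite{KL}. With $y=-z/m^2$, Eq.~(\ref{eq:Cj}) gives the following limits of $\pi z^4C_4^{\mathrm J}/\alpha_s$:
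\[
\begin{array}{c|cccc}
 & \mathrm P & \mathrm S & \mathrm V & \mathrm A\\ \hline
y\to0 & \frac{y^4}{140} & \frac{103y^4}{18900} & \frac{13y^4}{1350} & -\frac{y^3}{35}+\frac{283y^4}{9450}\\[3pt]
y\to\infty & \frac{22}{15}\ln y-\frac{23}{9} & \frac{22}{15}\ln y-\frac{23}{9} & \frac{44}{15}\ln y-\frac{82}{9} & \frac{44}{15}\ln y-\frac{82}{9}
\end{array}
\]
All of these agree with the expansions of their spin-four coefficients.

In a medium at rest, $q_{\mu_1}\cdots q_{\mu_j}\langle O^{\mu_1\dots\mu_j}\rangle_T=(j+1)2^{-j}z^{j/2}\langle O_j\rangle_T$. The resulting series cannot in general be summed term by term. In the P, S and V channels $N_{\mathrm J}$ is positive just above threshold, so $|C_j^{\mathrm J}|^{1/j}\to2/(4m^2-z)$. If $g$ has unbounded support, as in a thermal gas, then $\langle O_j\rangle_T^{1/j}\to\infty$ and the series diverges at every $z<0$.

As usual in collinear factorization, the sum is instead taken under the integral over the gluon distribution. For $z<0$ this gives the twist-two part of the correlator as
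\begin{equation}
\delta\tilde\Pi^{\mathrm J}_{\mathrm{tw}}(z)=\frac{\alpha_s}{16\pi\kappa_{\mathrm J}}\int\frac{d\mu(k)}{k^2}\,\frac{\partial}{\partial k}\bigl[k\,\Phi(z,k)\bigr],
\label{eq:sum}
\end{equation}
where
\begin{equation}
\Phi(z,k)=\int ds\,N_{\mathrm J}(s,z)\,K(D,k),\qquad K(D,k)=\frac{k^2}{D(D^2-4k^2z)} .
\end{equation}
For an ideal gas, Eq.~(\ref{eq:sum}) is exactly the integral of $\mathcal T$ over the Bose distribution.

\subsection{Positivity of the sum}

Our central statement is the following. For every measure $\mu$ obeying Eq.~(\ref{eq:mu}), there are probability measures $W_{\mathrm J}$ and $\widehat W$ on $(0,\infty)$, independent of $z$, such that
\begin{equation}
\delta\tilde\Pi^{\mathrm J}_{\mathrm{tw}}(z)=\Lambda\left[\gamma_{\mathrm J}\int\frac{t^3\,dW_{\mathrm J}(t)}{(t-z)^3}+\delta_{\mathrm{JA}}\frac{m^2}{12z}\int\frac{t^3\,d\widehat W(t)}{(t-z)^3}\right],\qquad
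\Lambda=\frac{\alpha_s}{\pi}\,\frac{\epsilon+p}{m^4}.
\label{eq:main}
\end{equation}
The constants $\gamma_{\mathrm J}$ are given in Table~\ref{tab:ch}. The higher condensates therefore affect only the shape of a normalized positive measure. In the proof we drop the channel index and postpone the last term of Eq.~(\ref{eq:N}).

We first remove the factor $B(z)/D^2$. Since $B$ is linear, $N=\phi(s)B(s)/D^2-B'\phi(s)/D+h$. One has $\phi'=8L$ and $\phi''=8/(sv)$, and both $\phi$ and $\phi'$ vanish at threshold. We define
\begin{equation}
a=B(s)\phi''=\frac{8B(s)}{sv},\qquad b=B'\phi'=8B'L,
\end{equation}
so that $(\phi B)''=a+2b$. At fixed $z$ the kernel obeys $K(D/\xi,k)=\xi K(D,\xi k)$. The substitution $D'=D/\xi$ then gives
\[
\int_D^\infty\frac{dD'}{D'}K(D',k)=\int_0^1d\xi\,K(D,\xi k),\qquad
\int_D^\infty dD'\,\frac{D'-D}{D'^2}K(D',k)=\int_0^1d\xi\,(1-\xi)K(D,\xi k).
\]
Integrating the first term of $N$ by parts twice and the second once, we obtain
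\begin{equation}
\Phi=\int ds\left\{hK(D,k)+\int_0^1d\xi\,\bigl[(1-\xi)(a+2b)-b\bigr]K(D,\xi k)\right\}.
\label{eq:parts}
\end{equation}

Next, we write $K$ in spectral form. We have $D^2-4k^2z=(s_--z)(s_+-z)$, where
\[
s_\pm=s\,\frac{1\pm\theta}{1\mp\theta},\qquad \theta=\frac{k}{\sqrt{s+k^2}} .
\]
Thus $K/k^2$ is the second divided difference of $t\mapsto1/(t-z)$ at the points $s_-,s,s_+$. By Peano's formula, a second divided difference is the integral of the second derivative against a triangle with these three nodes and height $1/(s_+-s_-)$. Explicitly,
\begin{equation}
K(D,k)=\int_0^\infty dt\,\frac{2H(k)}{(t-z)^3},\qquad
H(k)=\frac{s+t}{8s}\left[\theta-\frac{|s-t|}{s+t}\right]_+ ,
\label{eq:H}
\end{equation}
where $[x]_+=\max(x,0)$ and the dependence of $H$ on $s$ and $t$ is left implicit.

We insert Eq.~(\ref{eq:H}) into Eq.~(\ref{eq:parts}), multiply by $k$ and differentiate. This yields $\partial_k[k\Phi]=\int ds\int dt\,2\Omega/(t-z)^3$, with
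\begin{align}
\Omega&=h\bigl[H(k)+kH'(k)\bigr]-bH(k)+(a+2b)\int_0^1d\xi\,\xi H(\xi k)\nonumber\\
&=h\,kH'(k)+\int_0^1d\xi\,(c_0-c_2\xi^2)\,kH'(\xi k),\qquad c_0=h+\frac a2,\quad c_2=b+\frac a2 .
\label{eq:Omega}
\end{align}
The second line follows by partial integration, using $H(0)=0$.

We now show that $\Omega\geq0$. The function $k^3H'(k)$ vanishes for $\theta<|s-t|/(s+t)$ and equals $(s+t)\theta^3/8$ above this point. It is therefore non-negative and non-decreasing, so that $0\leq H'(\xi k)\leq\xi^{-3}H'(k)$ for $0<\xi\leq1$. It follows that
\begin{equation}
\Omega\geq kH'(k)\,(h-I),\qquad I=\int_0^1\frac{d\xi}{\xi^3}\,[c_2\xi^2-c_0]_+ .
\end{equation}
Because $c_2\xi^2-c_0=b\xi^2-h-\frac a2(1-\xi^2)$, replacing $a$ by a lower bound can only increase $I$. For $r=c_2/c_0\geq1$ the integral is $I=\frac{c_0}{2}(r\ln r-r+1)$. The bracket increases with $r$ and is below $0.8$ at $r=5/2$. There are two cases.
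\begin{itemize}
\item In the P and S channels, $h=8L$, $b=16L$ and $a\geq0$. Setting $a=0$ gives $c_0=h$ and $r=2$, so $I<h$.
\item In the V and A channels, $h=16(L-v)$, $b=32L$ and $a\geq32v$, since $B(s)\geq4sv^2$. Setting $a=32v$ gives $c_0=16L$ and $r=2+v/L$. From $L\geq2v$ we get $r\leq5/2$ and $I<8L\leq h$.
\end{itemize}
Hence $\Omega\geq0$ for all $s$, $t$ and $k$. After integration over $s$ and $\mu$, Eq.~(\ref{eq:sum}) is the integral of $(t-z)^{-3}$ against a positive measure.

Its normalization follows from the limit $z\to0^-$, by monotone convergence. In this limit $\partial_k[kK]\to3k^2/s^3$, so the integrand of Eq.~(\ref{eq:sum}) becomes independent of $k$. We find
\begin{equation}
\gamma_{\mathrm J}=\frac{3m^4}{16\kappa_{\mathrm J}}\int ds\left[\frac{\phi B_{\mathrm J}(0)}{s^5}+\frac{h_{\mathrm J}}{s^3}\right].
\end{equation}
In units where $4m^2=1$, the integrals of $\phi/s^5$, $L/s^3$ and $v/s^3$ are $32/45$, $2/3$ and $4/15$. This gives the last row of Table~\ref{tab:ch}.

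The postponed axial-vector term is $1/z$ times the case $a=b=0$, $h=32m^2L$. For it, $\Omega\geq0$ is evident from the first line of Eq.~(\ref{eq:Omega}), and the same limit gives the weight $m^2/12$. This completes the proof of Eq.~(\ref{eq:main}).

In the vector channel the scalar condensate can be included in the same form. Its known contribution \cite{SVZ} can be written as
\begin{equation}
-\frac{G_0}{12}\int ds\,\frac{v+1/v}{(s-z)^3}.
\end{equation}
Indeed, the coefficient of $z^n$ in this expression is $-\frac{2n+2}{15}\frac{\Gamma(n+4)\Gamma(7/2)}{\Gamma(4)\Gamma(n+7/2)}\,G_0/(4m^2)^{n+2}$, as in Eqs.~(24) and (25) of \cite{KSS}. Its value at $z=0$ is $-G_0/(120m^4)$. Since $\epsilon\geq3p$ \cite{Borsanyi}, its thermal change again has a positive kernel.

Adding the two parts and replacing $2/(t-z)^3$ by $f''(t)$, we arrive at a bound on the complete thermal change:
\begin{equation}
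\frac{\lambda}{2}\inf_{t>0}\,t^3f''(t)\;\leq\;\delta\mathcal M^{\mathrm V}[f]\;\leq\;\frac{\lambda}{2}\sup_{t>0}\,t^3f''(t),\qquad
\lambda=\frac{1}{m^4}\left[\frac{11}{360}\frac{\alpha_s}{\pi}(\epsilon+p)+\frac{\epsilon-3p}{165}\right].
\label{eq:bound}
\end{equation}
It covers operators of every dimension but needs only the input of the dimension-four sum rule.

\section{Results}
\label{Res}

We begin with vector charmonium. As in \cite{Gubler,Suzuki}, we use $m=\overline m_c(m_c)=1.277$ GeV and $T_c=260$ MeV. A larger mass, such as the pole mass, would reduce $\lambda$. The coupling in Eq.~(\ref{eq:bound}) belongs to a Wilson coefficient, so we take it at the scale of the quark mass, $\alpha_s=0.4$.

The continuum equation of state \cite{Borsanyi} gives $(\epsilon-3p,\,\epsilon+p)/T^4=(2.48,\,3.43)$, $(2.23,\,4.17)$ and $(1.50,\,4.97)$ at $T/T_c=1.10$, $1.22$ and $1.50$. The corresponding values of $\lambda m^4/T^4$ are $0.0284$, $0.0297$ and $0.0284$. This ratio has its maximum close to the second temperature, and we use
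\begin{equation}
\lambda\leq0.030\,(T/m)^4 .
\label{eq:lam}
\end{equation}

To test for a peak, we choose a weight that is positive in the $J/\psi$ region and negative on both sides of it:
\begin{equation}
f(t)=\sigma u(\sigma t),\qquad u(x)=x^3(x-4)(7.2-x)\,e^{-x},\qquad \sigma=1/M^2=0.54\ \mathrm{GeV}^{-2}.
\end{equation}
It combines the third, fourth and fifth derivatives of the Borel sum rule at $4m^2/M^2=3.52$. This point lies inside the window $0.78$--$8.03$ used in \cite{Gubler}.

The zeros of $u$ divide the energy axis into three regions: below $2.72$ GeV, between $2.72$ and $3.65$ GeV, and above $3.65$ GeV. From
\begin{equation}
\int_x^\infty dx'\,u(x')=-\left(x^5-6.2x^4+4x^3+12x^2+24x+24\right)e^{-x}
\label{eq:prim}
\end{equation}
the integrals of $|f|$ over these regions are $n_1=23.91$, $n_2=3.644$ and $n_3=3.732$. Let $\bar\rho_i\geq0$ be the average of $\rho^{\mathrm V}$ over region $i$ with weight $|f|$. We normalize to the asymptotic free continuum $\rho_\infty=1/4\pi^2$, in terms of which the charm part of the $R$ ratio is $R_c=\frac43\rho^{\mathrm V}/\rho_\infty$. The quantity to be bounded is
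\begin{equation}
\Sigma(T)=\int dt\,f(t)R_c(t)=\frac{4}{3\rho_\infty}\left(n_2\bar\rho_2-n_1\bar\rho_1-n_3\bar\rho_3\right).
\label{eq:Sigma}
\end{equation}

We take the vacuum value from the analysis of $e^+e^-$ annihilation in \cite{KSS}, moving every input by one quoted error in the unfavorable direction. The narrow resonances contribute $Z\,\delta(t-M_R^2)$ to $R_c$, with $Z=9\pi M_R\Gamma_{ee}/\alpha^2(M_R)$. In the threshold region we use the measured moment $\int dt\,R_c/t^2$ and the inequality $x^2u(x)\geq-76.4$, the minimum being at $x=10.12$. Above $4.8$ GeV, perturbation theory gives an $R_c$ that decreases from $1.616(64)$, and we use Eq.~(\ref{eq:prim}). The contributions are listed in Table~\ref{tab:vac} and add up to
\begin{equation}
\Sigma(0)\geq2.50 .
\label{eq:vac}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{lllr}
\hline
Region & Input from \cite{KSS} & Weight & Lower bound\\
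\hline
$J/\psi$ & $Z=8.74(22)\ \mathrm{GeV}^2$ & $u(5.179)>1.864$ & $8.575$\\
$\psi(2S)$ & $Z=4.64(11)\ \mathrm{GeV}^2$ & $u(7.337)>-0.118$ & $-0.303$\\
$3.73$--$4.8$ GeV & $\int dt\,R_c/t^2=0.0318(15)\ \mathrm{GeV}^{-2}$ & $f\geq-76.4/(\sigma t^2)$ & $-4.712$\\
above $4.8$ GeV & $R_c\leq1.68$ & $\int dt\,f>-0.630$ & $-1.059$\\
\hline
\end{tabular}
\caption{Contributions to the vacuum value $\Sigma(0)$.}
\label{tab:vac}
\end{table}

For the thermal change we need the minimum of
\begin{equation}
t^3f''(t)=-x^4Y(x)e^{-x},\qquad Y(x)=x^4-21.2x^3+138.4x^2-307.2x+172.8,\qquad x=\sigma t .
\end{equation}
The polynomial $Y$ has one zero in each of the intervals $(0,1)$, $(2,3)$, $(6,7)$ and $(11,12)$. As all its zeros are real, $\ln(x^4Ye^{-x})$ is concave on each of the three intervals of positive $x$ where $Y>0$, and has a single maximum there. The first maximum of $x^4Ye^{-x}$ is below $172.8/e<64$. The second is $326.1$, at $x=4.60$, and the third is $105$, at $x=13.7$. Thus $t^3f''\geq-326.2$. Equations (\ref{eq:bound}) and (\ref{eq:lam}) now give
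\begin{equation}
\delta\Sigma\geq-\frac{16\pi^2}{3}\times163.1\times0.030\left(\frac Tm\right)^4\geq-2.50\left(\frac{T}{400\ \mathrm{MeV}}\right)^4 .
\label{eq:th}
\end{equation}

We combine Eqs.~(\ref{eq:Sigma}), (\ref{eq:vac}) and (\ref{eq:th}), using $n_3>n_2$, $n_1>6.5\,n_2$ and $\bar\rho_i\geq0$. For $T<400$ MeV, every non-negative spectral function that satisfies this one sum rule obeys
\begin{equation}
\bar\rho_2-\bar\rho_3-6.5\,\bar\rho_1\;\geq\;0.514\,\rho_\infty\left[1-\left(\frac{T}{400\ \mathrm{MeV}}\right)^4\right].
\label{eq:peak}
\end{equation}
Values of the right-hand side are given in Table~\ref{tab:peak}.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$T/T_c$ & $1.0$ & $1.1$ & $1.2$ & $1.3$ & $1.4$ & $1.5$\\
\hline
$(\bar\rho_2-\bar\rho_3)/\rho_\infty\geq$ & $0.42$ & $0.37$ & $0.32$ & $0.25$ & $0.16$ & $0.04$\\
\hline
\end{tabular}
\caption{Lower bounds on the excess of the $J/\psi$ region over the continuum above it, for $T_c=260$ MeV.}
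\label{tab:peak}
\end{table}

The average over the $J/\psi$ region thus exceeds the averages on both sides of it. The spectral function must rise and then fall again, and no monotonic continuum is allowed, wherever its threshold lies. In \cite{Suzuki}, melting is regarded as complete once the extremum of the spectral function has disappeared. Within approximations (i)--(iii), this cannot happen in the $J/\psi$ channel below $400$ MeV, or $1.5\,T_c$. Equation~(\ref{eq:peak}) does allow the strong broadening found in \cite{Gubler}, and it does not distinguish a broadened bound state from a threshold enhancement.

The sensitivity to the omitted terms is easily stated. Suppose that they lower $\Sigma$ by at most $\eta$ times the bound in Eq.~(\ref{eq:th}). A peak is then required for
\begin{equation}
T<400\,(1+\eta)^{-1/4}\ \mathrm{MeV}.
\end{equation}
This limit is $1.39\,T_c$ for $\eta=0.5$ and $1.29\,T_c$ for $\eta=1$. Complete melting at $1.1\,T_c$ would need $\eta>2.8$.

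We have no rigorous bound on $\eta$, but the known corrections are much smaller than this. Raising $\alpha_s$ to $0.6$ corresponds to $\eta<0.5$. The two-loop corrections to the coefficient of $G_0$ \cite{Broadhurst,KSS} lie between $-27\%$ and $+32\%$ for the first four moments, with our mass and coupling. A model estimate of the scalar three-gluon condensate was found to be unimportant near $T_c$ in \cite{Gubler}.

We now turn to bottomonium and to the remaining charmonium channels. Here Eq.~(\ref{eq:main}) bounds the twist-two operators, to which the known $G_0$ term is added. The bottomonium analysis of \cite{Suzuki} used the weight $f=te^{-t/M^2}$, for which $t^3f''=M^4x^3(x-2)e^{-x}$ with $x=t/M^2$. The extrema lie at $x=3\pm\sqrt3$, and we obtain
\begin{equation}
-0.21\,\gamma_{\mathrm J}\Lambda M^4\;\leq\;\delta\mathcal M^{\mathrm J}_{\mathrm{tw}}\bigl[te^{-t/M^2}\bigr]\;\leq\;1.28\,\gamma_{\mathrm J}\Lambda M^4+0.057\,\delta_{\mathrm{JA}}\Lambda m^2M^2 .
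\label{eq:all}
\end{equation}
The last term comes from the second part of Eq.~(\ref{eq:main}), which acts on $f(t)/t$, together with $x^3e^{-x}\leq27e^{-3}$. Equation~(\ref{eq:all}) holds for all four channels, both flavors and every Borel mass. In particular, the suppression by $1/m^4$ at fixed $M/m$, by which \cite{Source} explained the stability of bottomonium, holds for the entire sum.

As an example, consider the $\Upsilon$ channel at $2.5\,T_c$. We take $m=4.167$ GeV and $\alpha_s=0.23$, and bound $\epsilon+p$ by its ideal-gas value $7.02\,T^4$. At the lower end of the window of \cite{Suzuki}, $4m^2/M^2=4$, the upper bound is $3.6\times10^{-3}\ \mathrm{GeV}^4$. This is about $1.5\%$ of the contribution of the $\Upsilon(1S)$ pole. At the upper end, $4m^2/M^2=8.23$, the bound becomes comparable to the pole contribution. We have therefore not derived an improved melting temperature for bottomonium.

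\section{Conclusions and Outlook}
\label{Concl}

We have summed all operators with two field strengths in the thermal OPE of the four quarkonium channels. The twist-two series in general diverges, but its sum is a positive kernel acting on the second derivative of the sum-rule weight. The normalization of this kernel is fixed by $\epsilon+p$. The equation of state alone thus bounds the combined effect of infinitely many condensates.

For the $J/\psi$ channel, this bound makes an inversion of the sum rules unnecessary. Within our approximations, a peak must be present up to $400$ MeV $\simeq1.5\,T_c$, whatever its shape. Earlier sum-rule analyses either indicated dissolution or lost their stability by about $1.1\,T_c$. Because the vacuum correlator near threshold is taken from experiment, the $\alpha_s^2$ correction to the identity operator, singled out as an open issue in \cite{Source}, does not have to be calculated.

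The result remains conditional on approximations (i)--(iii). As in the earlier work, a physical vacuum is combined with quenched thermodynamics, so the temperature obtained does not apply directly to QCD with light quarks. The limit is determined in MeV, and its value in units of $T_c$ depends on the scale assigned to the quenched transition. Fixing $\eta$ will require the two-loop twist-two coefficients and thermal expectation values of operators with three and four field strengths. In the other channels we have obtained bounds on the OPE but no new melting temperatures. The peak test could be extended to them with vacuum input from lattice QCD.

\end{document}
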